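\documentclass[final]{article}

\usepackage[a4paper,left=38mm,right=38mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)},noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introcons}{Corollary~\ref{conservative}}
\newtheorem*{introvp}{Corollary~\ref{vp_one}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
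\newcommand{\NBG}{\mathrm{NBG}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rBC}{\mathrm{rBC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}

\title{Reinhardt Cardinals, Rank-Berkeley Cardinals,\\ and Vop\v enka's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare Reinhardt cardinals with their first-order counterparts, the rank-Berkeley cardinals. Let $\NBG_2$ be choiceless class theory with full $\ZF$ for sets, and with $\Sigma_1$-Separation and $\Sigma_2$-Collection for formulas that mention classes. We show that every countable model of $\ZF$ has an elementary extension, expandable to $\NBG_2$, in which every rank-Berkeley cardinal is witnessed by elementary embeddings $j:V\to V$. Hence, over $\NBG_2$, a Reinhardt cardinal has exactly the first-order consequences of a rank-Berkeley cardinal. Its consistency strength is that of a failure of Vop\v enka's Principle together with its truth for finite types and ordinal parameters. The case of unrestricted Collection for classes is left open.
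\end{abstract}

\section{Introduction}

A \emph{Reinhardt cardinal} is the critical point of a nontrivial elementary embedding $j:V\to V$. Kunen \cite{kunen} refuted these cardinals from the Axiom of Choice, and no accepted refutation without it is known. The statement is second-order in an essential way, because Suzuki \cite{suzuki} showed in $\ZF$ that such a $j$ cannot be definable from parameters. Reinhardt cardinals are therefore studied in a theory of classes \cite{lcbc}.

Much recent work uses a first-order substitute instead. Schlutzenberg and Woodin observed independently that a Reinhardt cardinal yields a \emph{rank-Berkeley cardinal} (Definition~\ref{def_rb}), and so nontrivial embeddings $V_\theta\to V_\theta$ for all large $\theta$. Goldberg's structure theory of the choiceless universe \cite{goldberg_measurable,goldberg_continuum} is developed from this hypothesis, and Osinski \cite{osinski} characterizes it by a compactness principle. Mohammd \cite{mohammd} showed that it is what separates two forms of Vop\v enka's Principle in $\ZF$. Write $\VP$ for the full principle, and $\VP^\omega(\OR)$ for its restriction to ordinal definable classes of structures of finite type. Let $\rBC$ say that a rank-Berkeley cardinal exists.

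\begin{theorem}[{Mohammd \cite[Section 5]{mohammd}}]\label{mohammd_thm}
In $\ZF+\neg\VP$, the principle $\VP^\omega(\OR)$ is equivalent to $\rBC$. Moreover, the theories $\ZF+\VP^\omega(\OR)+\neg\VP$ and $\ZF+\rBC$ are equiconsistent.
\end{theorem}

\noindent By contrast, de Groot and Wo\l oszyn \cite{degroot} proved that $\ZF+\VP$ is equiconsistent with $\ZFC+\VP$.

Is anything lost in passing from a Reinhardt cardinal to a rank-Berkeley cardinal? Goldberg \cite[Section 6]{goldberg_continuum} suggests that nothing is. The difficulty is Collection for formulas that mention $j$. If $j:V_\theta\to V_\theta$ is elementary and $\theta$ is a limit, then $(V_\theta,j)$ satisfies Separation, but $j$ might define a cofinal map from a set into $\theta$. This cannot happen when $\theta$ is inaccessible. However, by G\"odel's theorem, $\ZF+\rBC$, if consistent, does not prove that there is an inaccessible above a rank-Berkeley cardinal. The closest earlier result we know is due to Schlutzenberg \cite{schlutzenberg}. He expands a countable model by new Reinhardt embeddings, with full Collection, but he starts from a super Reinhardt cardinal.

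We obtain Reinhardt embeddings from rank-Berkeley cardinals alone, with a restricted amount of Collection. The class theory $\NBG_2$ is given in Definition~\ref{def_nbg}. It contains all of $\ZF$. For formulas with class parameters it has $\Sigma_1$-Separation and $\Sigma_2$-Collection, where every first-order formula without class parameters counts as atomic.

\begin{intromain}
Every countable model of $\ZF$ has an elementary extension that can be expanded to a model of $\NBG_2$ in which the following are equivalent for every ordinal $\delta>0$:
\begin{enumerate}
\item $\delta$ is a rank-Berkeley cardinal.
\item For every $\zeta<\delta$ there is an elementary $j:V\to V$ with $\zeta<\crit j<\delta$ and $j(\delta)=\delta$.
\end{enumerate}
\end{intromain}

Let $\RC$ say that a Reinhardt cardinal exists.

\begin{introcons}
The theories $\NBG_2+\RC$ and $\ZF+\rBC$ prove the same sentences of the language of set theory.
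\end{introcons}

\noindent In particular, any refutation of Reinhardt cardinals in $\NBG_2$ gives a refutation of rank-Berkeley cardinals in $\ZF$. Theorem~\ref{mohammd_thm} now becomes a statement about Reinhardt cardinals.

\begin{introvp}
The theories $\NBG_2+\RC$ and $\ZF+\VP^\omega(\OR)+\neg\VP$ are equiconsistent.
\end{introvp}

\noindent Corollary~\ref{vp_many} is the analogous result for unboundedly many Reinhardt cardinals.

These results answer the question above only in part. We have not been able to replace $\NBG_2$ by full $\NBG$, which is the usual setting for Reinhardt cardinals (Question~\ref{question}). Nor do we decide whether any of these theories is consistent.

The method comes from models of arithmetic. We take for the new universe an initial segment of a nonstandard model, and for its classes the traces of the sets of that model. The segment is a \emph{regular cut}, a notion introduced for arithmetic by Kirby and Paris \cite{kirby_paris}. It is built from a largeness notion in the spirit of Ketonen and Solovay \cite{ketonen_solovay}. The passage from a pigeonhole principle to $\Sigma_2$-Collection follows Hirst \cite{hirst}. Cuts with stronger partition properties in models of $\ZFC$ were studied by Enayat \cite{enayat}, and they require Mahlo cardinals. We need two further points. First, regular cuts can be obtained in $\ZF$, with neither Choice nor large cardinals. Second, by a lemma of Schlutzenberg, every embedding of a rank above a regular cut has an iterate that maps the cut into itself.

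The paper is organized as follows. Section~\ref{sec_class} defines $\NBG_2$ and derives rank-Berkeley cardinals from Reinhardt cardinals in it. Section~\ref{sec_large} proves a partition theorem in $\ZF$, which Section~\ref{sec_cuts} uses to build models of $\NBG_2$. Section~\ref{sec_main} proves the main theorem, and Section~\ref{sec_vp} applies it to Vop\v enka's Principle. The Axiom of Choice is never assumed in the theories we study.

\section{The Class Theory}\label{sec_class}

We write $C^{(n)}$ for the club class of ordinals $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. We write $\E_\theta$ for the set of nontrivial elementary embeddings $j:V_\theta\to V_\theta$.

\begin{definition}[{see \cite[Section 4]{mohammd}}]\label{def_rb}
A cardinal $\delta>0$ is \emph{rank-Berkeley} iff for all ordinals $\zeta<\delta<\theta$ there is $j\in\E_\theta$ with $\zeta<\crit j<\delta$ and $j(\delta)=\delta$.
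\end{definition}

The language of class theory has set variables $x,y,\dots$ and class variables $A,B,\dots$. A formula is $\Delta_0^*$ iff it is built, by Boolean connectives and bounded set quantifiers, from
\begin{enumerate}
\item formulas of the language of set theory, of any complexity, and
\item formulas $\langle x_1,\dots,x_k\rangle\in A$.
\end{enumerate}
A formula is $\Sigma_1^*$ iff it has the form $\exists y\,\varphi$, and $\Sigma_2^*$ iff it has the form $\exists y\forall z\,\varphi$, where $\varphi$ is $\Delta_0^*$. Here and below, $y$ and $z$ may stand for finite tuples of set variables.

\begin{definition}\label{def_nbg}
The theory $\NBG_2$ consists of $\ZF$ for sets, Extensionality for classes, and the following schemas, in which set and class parameters are allowed.
\begin{enumerate}
\item \emph{$\Delta_1^*$-Comprehension.} If $\chi(x)$ is $\Sigma_1^*$ and $\neg\chi(x)$ is equivalent to a $\Sigma_1^*$ formula, then $\{x\mid\chi(x)\}$ is a class.
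\item \emph{$\Sigma_1^*$-Separation.} If $\chi$ is $\Sigma_1^*$ and $a$ is a set, then $\{x\in a\mid\chi(x)\}$ is a set.
\item \emph{$\Sigma_2^*$-Collection.} If $\chi$ is $\Sigma_2^*$ and $\forall x\in a\,\exists w\,\chi(x,w)$, then there is a set $b$ with $\forall x\in a\,\exists w\in b\,\chi(x,w)$.
\end{enumerate}
The theory $\NBG$ has these three schemas for all formulas without class quantifiers.
\end{definition}

In $\NBG_2$, every first-order definable class exists, and the restriction of a class function to a set is a set.

A \emph{Reinhardt embedding} is a $\Sigma_1$-elementary class function $j:V\to V$ other than the identity. Such a $j$ satisfies $j(V_\alpha)=V_{j(\alpha)}$ and $j(\alpha)\geq\alpha$, so it is $\in$-cofinal. A $\Sigma_1$-elementary, $\in$-cofinal embedding between models of $\ZF$ is fully elementary (see \cite[Section 2]{periodicity}). Thus $j$ preserves every formula of the language of set theory. As usual, $j$ has a critical point, which is a cardinal.

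The next proposition is the argument of Schlutzenberg and Woodin. We repeat it to check that it can be carried out in $\NBG_2$.

\begin{proposition}[$\NBG_2$]\label{easy_direction}
Let $\delta>0$ be an ordinal.
\begin{enumerate}
\item If for every $\zeta<\delta$ there is a Reinhardt embedding $j$ with $\zeta<\crit j<\delta$ and $j(\delta)=\delta$, then $\delta$ is rank-Berkeley.
\item If $\kappa$ is a Reinhardt cardinal, then there is a rank-Berkeley cardinal above $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that $\zeta$ is \emph{good for $\delta$} iff for every $\theta>\delta$ there is $k\in\E_\theta$ with $\zeta<\crit k<\delta$ and $k(\delta)=\delta$. This is a first-order property.

Suppose that $j$ is a Reinhardt embedding with $\zeta<\crit j<\delta$ and $j(\delta)=\delta$. Then $\zeta$ is good for $\delta$. Otherwise the least counterexample $\theta$ would be definable from $\zeta$ and $\delta$, hence fixed by $j$. The set $j\vert_{V_\theta}$ would then show that $\theta$ is no counterexample. Part (i) follows, since there $\delta$ is a limit of critical points and so is a cardinal.

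For (ii), let $\crit j=\kappa$. By $\Sigma_1^*$-Separation, the $m\in\omega$ for which the finite sequence $\langle\kappa,j(\kappa),\dots,j^m(\kappa)\rangle$ exists form a set. This set is inductive, so it is $\omega$. By Collection and Separation, the sequence $\langle j^m(\kappa)\mid m\in\omega\rangle$ is a set. Its supremum $\delta$ is a cardinal fixed by $j$, and $j$ moves every ordinal in $[\kappa,\delta)$. If some $\zeta<\delta$ were not good for $\delta$, the least such $\zeta$ would be definable from $\delta$. It would be fixed by $j$, hence below $\kappa$, which contradicts the previous paragraph.
\end{proof}

\section{Large Sets of Cardinals}\label{sec_large}

In this section we work in $\ZF$.

\begin{definition}
We define, by recursion on $k\in\omega$, when a set $X$ of ordinals is \emph{$k$-large}. A \emph{$k$-sequence in $X$} is a sequence $\langle B_\xi\mid\xi<\eta\rangle$ of $k$-large subsets of $X$ such that every element of $B_{\xi'}$ is below every element of $B_\xi$ whenever $\xi'<\xi$.
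\begin{enumerate}
\item $X$ is $0$-large iff it is nonempty.
\item $X$ is $(k+1)$-large iff it is nonempty and there is a $k$-sequence of length $\min X$ in $X\setminus\{\min X\}$.
\end{enumerate}
\end{definition}

The recursion for $X$ mentions only subsets of $X$. So ``$X$ is $k$-large'' is a single first-order formula in $X$ and $k$.

\begin{lemma}\label{basic_large}
Let $k\in\omega$.
\begin{enumerate}
\item A set of ordinals with a $k$-large subset is $k$-large.
\item If $X$ is a $k$-large set of infinite cardinals and $l<k$, then $X\setminus\{\min X\}$ is $l$-large.
\item If $C$ is a definable proper class of ordinals, then for every $\eta$ there is a $k$-large subset of $C\setminus\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for $k=0$. If $Y\subseteq X$ is $(k+1)$-large, then $\min X\leq\min Y$, so an initial segment of a witness for $Y$ is a witness for $X$. Part (ii) follows by induction on $k$, using (i) and the first term of a witnessing sequence.

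We prove (iii) by induction on $k$, the case $k=0$ being clear. Take $\gamma\in C\setminus\eta$, and define a continuous sequence $\langle\beta_\xi\mid\xi\leq\gamma\rangle$ as follows. Put $\beta_0=\gamma+1$, and let $\beta_{\xi+1}$ be least such that $C\cap[\beta_\xi,\beta_{\xi+1})$ is $k$-large. This ordinal exists by the induction hypothesis and (i). Then $C\cap[\gamma,\beta_\gamma)$ is $(k+1)$-large.
\end{proof}

The point of this explicit notion of largeness is that its partition theorem needs no choice.

\begin{proposition}\label{partition}
Let $X$ be a $2k$-large set of infinite cardinals, let $\mu<\min X$, and let $F:X\to\mu$. Then $F^{-1}\{c\}$ is $k$-large for some $c<\mu$.
\end{proposition}

\begin{proof}
We argue by induction on $k$. The case $k=0$ is clear. Assume the result for $k$, and let $X$ be $(2k+2)$-large. Put $\gamma=\min X$, and fix a $(2k+1)$-sequence $\langle B_\xi\mid\xi<\gamma\rangle$ in $X\setminus\{\gamma\}$. Since $\gamma$ is a limit ordinal, $2\xi+1<\gamma$ for all $\xi<\gamma$.

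\begin{claim}
For each $\xi<\gamma$ there is $c<\mu$ such that $B_{2\xi+1}\cap F^{-1}\{c\}$ contains a $k$-sequence of length $\min B_{2\xi}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\beta=\min B_{2\xi}$ and $\beta'=\min B_{2\xi+1}$. These are infinite cardinals with $\mu<\beta<\beta'$. Fix a $2k$-sequence $\langle D_\zeta\mid\zeta<\beta'\rangle$ in $B_{2\xi+1}$. By the induction hypothesis, for each $\zeta<\beta'$ there is a least $d(\zeta)<\mu$ such that $D_\zeta\cap F^{-1}\{d(\zeta)\}$ is $k$-large.

If every fiber of $d$ had order type less than $\beta$, then $\beta'$ would inject into $\mu\times\beta$, which is impossible. So for some $c$ the fiber $d^{-1}\{c\}$ has order type at least $\beta$. The sets $D_\zeta\cap F^{-1}\{c\}$, for the first $\beta$ ordinals $\zeta$ in this fiber, form the required sequence.
\end{proof}

Let $c_\xi$ be the least $c$ given by the claim for $\xi$. As $\gamma$ is a cardinal above $\mu$, there are $\xi'<\xi<\gamma$ with $c_{\xi'}=c_\xi$. Call this value $c$, and take $\alpha\in B_{2\xi'+1}\cap F^{-1}\{c\}$. Since $2\xi'+1<2\xi$, we have $\alpha<\min B_{2\xi}$. Therefore the set
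\[
\{\alpha\}\cup\bigl(B_{2\xi+1}\cap F^{-1}\{c\}\bigr)
\]
has minimum $\alpha$ and contains a $k$-sequence of length $\alpha$ above its minimum. It is thus $(k+1)$-large, and so is $F^{-1}\{c\}$, by Lemma~\ref{basic_large}(i).
\end{proof}

We will apply this to subsets of $C^{(2)}$, using the following observation.

\begin{lemma}\label{correct}
Let $\gamma\in C^{(2)}$. Then $\gamma$ is an infinite cardinal, and for $\beta<\gamma$ every ordinal that is a surjective image of $V_\beta$ is less than $\gamma$.
\end{lemma}

\begin{proof}
The ordinal $\gamma$ is a limit. The statement that there is a nonzero ordinal $\tau$ onto which $V_\beta$ cannot be mapped is true, and is $\Sigma_2$ in the parameter $V_\beta$. So there is such a $\tau$ below $\gamma$. In particular, no $\beta<\gamma$ can be mapped onto $\gamma$.
\end{proof}

\section{Regular Cuts}\label{sec_cuts}

Let $M$ be a model of $\ZF$, not necessarily well-founded. A \emph{cut} of $M$ is a nonempty initial segment $I$ of the ordinals of $M$ that has no greatest element and has an upper bound in $M$. We write $V_I$ for the substructure of $M$ whose elements have rank in $I$. The \emph{coded classes} of $V_I$ form the collection
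\[
\X_I=\bigl\{\{x\in V_I\mid M\models x\in A\}\bigm| A\in M\bigr\}.
\]

\begin{definition}
A cut $I$ is \emph{regular} iff every function $F\in M$ whose domain is an ordinal above $I$, and whose range belongs to $V_I$, is constant on a cofinal subset of $I$.
\end{definition}

\begin{theorem}\label{cut_exists}
Every countable model $M_0$ of $\ZF$ has a countable elementary extension $M$ with a regular cut $I$ and an ordinal $\Theta$ above $I$ such that
\[
M_0\prec V_I\prec V_\Theta^M\prec M.
\]
\end{theorem}

\begin{proof}
Add constants $K$, $X$ and $\Theta$ to the elementary diagram of $M_0$, together with the following sentences:
\begin{enumerate}
\item $K\in\omega$, and $K>k$ for each standard $k$;
\item $X$ is a $K$-large subset of the ordinal $\Theta$;
\item $X\subseteq C^{(n)}$ and $\Theta\in C^{(n)}$, for each standard $n$;
\item $\min X>\alpha$, for each ordinal $\alpha$ of $M_0$.
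\end{enumerate}
By Lemma~\ref{basic_large}(iii), every finite part of this theory can be satisfied in $M_0$. Let $M$ be a countable model of it. Then $V_\gamma^M\prec M$ whenever $\gamma=\Theta$ or $M\models\gamma\in X$.

List the functions of $M$ with domain $\Theta$ as $\langle F_i\mid i<\omega\rangle$, so that each occurs infinitely often. We choose sets $X=X_0\supseteq X_1\supseteq\cdots$ in $M$ and nonstandard natural numbers $K=k_0>k_1>\cdots$ such that $X_i$ is $k_i$-large in $M$. We write $\gamma_i=\min X_i$.

Given $X_i$ and $k_i$, take a nonstandard $k_{i+1}$ with $2k_{i+1}<k_i$, and let $Z=X_i\setminus\{\gamma_i\}$. By Lemmas \ref{basic_large}(ii) and~\ref{correct}, $Z$ is a set of infinite cardinals that is both $2k_{i+1}$-large and $k_{i+1}$-large. If $\ran F_i\notin V_{\gamma_i}^M$, put $X_{i+1}=Z$.

If $\ran F_i\in V_{\gamma_i}^M$, work in $M$ and well-order $\ran F_i$ according to least preimages. Its order type $\mu$ is a surjective image of $V_{\gamma_i}$, so $\mu<\min Z$ by Lemma~\ref{correct}. By Proposition~\ref{partition}, there is a $k_{i+1}$-large set $X_{i+1}\subseteq Z$ on which $F_i$ is constant.

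The $\gamma_i$ are strictly increasing and lie below $\Theta$. Let $I$ consist of the ordinals of $M$ that are below some $\gamma_i$. Then $I$ is a cut, and $V_I$ is the union of the chain of elementary substructures $V_{\gamma_i}^M$ of $M$. So $V_I\prec M$. Also $M_0\subseteq V_I\subseteq V_\Theta^M$, and all three are elementary in $M$. This gives the displayed chain.

To see that $I$ is regular, let $F$ be as in the definition. By restricting $F$, or extending it by the value $F(0)$, we may assume that its domain is $\Theta$. Choose $i$ so large that $\ran F\in V_{\gamma_i}^M$, and such that $F=F_i$. Then $F$ is constant on $X_{i+1}$. This set contains $\gamma_l$ for every $l>i$, and these ordinals are cofinal in $I$.
\end{proof}

\begin{theorem}\label{cut_model}
If $I$ is a regular cut of $M\models\ZF$ and $V_I\prec M$, then $(V_I,\X_I)\models\NBG_2$.
\end{theorem}

\begin{proof}
The axioms of $\ZF$ hold in $V_I$ by elementarity, and Extensionality for classes is clear. Fix an ordinal $\Theta$ of $M$ above $I$.

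Let $\varphi$ be a $\Delta_0^*$ formula with parameters in $(V_I,\X_I)$. Replacing each class parameter by an element of $M$ that codes it, we obtain a first-order formula $\varphi^*$ with parameters in $M$. For arguments in $V_I$,
\begin{equation}\label{transfer}
(V_I,\X_I)\models\varphi\iff M\models\varphi^*.
\end{equation}
This holds for first-order subformulas because $V_I\prec M$. It holds for the formulas $\langle x_1,\dots,x_k\rangle\in A$ because $V_I$ is closed under tuples. It passes through bounded quantifiers because $V_I$ is a rank initial segment of $M$. All sets defined below are formed in $M$.

\emph{Comprehension.} Suppose that $\exists y\,\varphi(x,y)$ and $\exists y\,\psi(x,y)$ define complementary subsets of $V_I$, where $\varphi$ and $\psi$ are $\Delta_0^*$. Let
\[
A=\{x\in V_\Theta\mid\exists\beta<\Theta\,(\exists y\in V_\beta\,\varphi^*(x,y)\wedge\forall y\in V_\beta\,\neg\psi^*(x,y))\}.
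\]
Let $x\in V_I$. If $x$ has a $\varphi$-witness in $V_I$, then it has no $\psi$-witness there, so $x\in A$. Otherwise $x$ has a $\psi$-witness in $V_I$, while any $V_\beta$ containing a $\varphi^*$-witness includes all of $V_I$. So $x\notin A$. Thus $A$ codes the required class.

\emph{Separation.} We prove the following stronger statement.

\begin{claim}\label{bounding}
Let $a\in V_I$ and let $\varphi$ be $\Delta_0^*$. There is $\beta\in I$ such that every $x\in a$ for which $(V_I,\X_I)\models\exists y\,\varphi(x,y)$ has a witness $y$ in $V_\beta$.
\end{claim}

\begin{proof}[Proof of claim]
For $\beta<\Theta$, let $F(\beta)=\{x\in a\mid\exists y\in V_\beta\,\varphi^*(x,y)\}$. The range of $F$ is a subset of $\mathcal P(a)$, so it belongs to $V_I$. By regularity, $F$ is constant on a cofinal subset of $I$. Since $F$ is increasing under inclusion, any $\beta$ in this cofinal subset is as required, by \eqref{transfer}.
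\end{proof}

For such a $\beta$, the set $F(\beta)\in V_I$ is the one demanded by $\Sigma_1^*$-Separation.

\emph{Collection.} After merging the collected variable into the tuple $y$, it suffices to treat the following situation. Suppose that
\[
(V_I,\X_I)\models\forall x\in a\,\exists y\,\forall z\,\varphi(x,y,z),
\]
where $\varphi$ is $\Delta_0^*$. Call $y\in V_I$ a \emph{witness for $x$} iff $(V_I,\X_I)\models\forall z\,\varphi(x,y,z)$. Assume, for a contradiction, that for every $\beta\in I$ some $x\in a$ has no witness in $V_\beta$.

For $\beta,\gamma<\Theta$, put
\[
D(\beta,\gamma)=\{x\in a\mid\forall y\in V_\beta\,\exists z\in V_\gamma\,\neg\varphi^*(x,y,z)\}.
\]
Let $G(\beta)=D(\beta,\gamma)$ for the least $\gamma<\Theta$ that makes this set nonempty, and let $G(\beta)=\emptyset$ if there is no such $\gamma$.

Fix $\beta\in I$, and take $x\in a$ with no witness in $V_\beta$. Apply Claim~\ref{bounding} to the set of tuples $y$ from $V_\beta$ and the formula $\neg\varphi(x,y,z)$. We get $\gamma\in I$ with $x\in D(\beta,\gamma)$. Hence the least $\gamma$ in the definition of $G(\beta)$ lies in $I$. It follows that $G(\beta)$ is nonempty and that, by \eqref{transfer}, none of its elements has a witness in $V_\beta$.

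The range of $G$ is a subset of $\mathcal P(a)$. By regularity, $G$ takes a single value $s$ on a cofinal subset of $I$. Then $s$ is a nonempty subset of $a$, and no element of $s$ has a witness in $V_I$. This is a contradiction.
\end{proof}

\section{Reinhardt and Rank-Berkeley Cardinals}\label{sec_main}

An embedding in $\E_\Theta$ need not map $V_I$ into itself. We correct this by iterating it. Let $\Theta$ be a limit ordinal. For $j,k\in\E_\Theta$, the \emph{application} of $j$ to $k$ is
\[
j[k]=\bigcup_{\gamma<\Theta}j(k\vert_{V_\gamma}).
\]
It is standard, and provable in $\ZF$, that $j[k]\in\E_\Theta$, that $\crit j[k]=j(\crit k)$, and that $j[k](j(x))=j(k(x))$ for all $x\in V_\Theta$ (see \cite{dehornoy} and \cite[Section 4]{mohammd}). Put $j_0=j$ and $j_{m+1}=j[j_m]$. By induction, $\crit j_m=j^m(\crit j)$, and every ordinal fixed by $j$ is fixed by every $j_m$.

\begin{lemma}[{Schlutzenberg \cite[Lemma 1.3]{schlutzenberg}}]\label{iterate}
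If $\Theta$ is a limit ordinal, $j\in\E_\Theta$ and $\alpha<\Theta$, then $j_m(\alpha)=\alpha$ for all but finitely many $m$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the least counterexample, and let $A_m=\{\beta\leq\alpha\mid j_m(\beta)=\beta\}$. The sequence $\langle A_m\mid m\in\omega\rangle$ belongs to $V_\Theta$, and
\[
j(A_m)=\{\beta\leq j(\alpha)\mid j_{m+1}(\beta)=\beta\}.
\]
Every $\beta<\alpha$ lies in all but finitely many $A_m$. By elementarity, every $\beta<j(\alpha)$ is fixed by all but finitely many $j_{m+1}$. Hence $j(\alpha)=\alpha$. But then every $j_m$ fixes $\alpha$, a contradiction.
\end{proof}

\begin{proposition}\label{closing}
Let $M$, $I$ and $\Theta$ be as in Theorem~\ref{cut_exists}, and suppose that $M\models j\in\E_\Theta$. Then, for some natural number $m$ of $M$, the restriction of $j_m$ to $V_I$ is a Reinhardt embedding of $(V_I,\X_I)$, provided that $j$ fixes an ordinal of $I$ above its critical point.
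\end{proposition}

\begin{proof}
In $M$, for $\alpha<\Theta$, let $F(\alpha)$ be the least $m$ with $j_m(\alpha)=\alpha$. This is defined by Lemma~\ref{iterate}, and $\ran F\in V_I$. By regularity there is an $m$ such that $k=j_m$ fixes cofinally many $\alpha\in I$. For each such $\alpha$ we have $k(V_\alpha)=V_\alpha$. Thus $k$ maps $V_I$ into $V_I$, and the graph of $k\vert_{V_I}$ is the class coded by $k$.

Since $V_I\prec V_\Theta^M$, for every formula $\psi$ of set theory and every $x\in V_I$,
\[
V_I\models\psi(x)\iff V_\Theta^M\models\psi(x)\iff V_\Theta^M\models\psi(k(x))\iff V_I\models\psi(k(x)).
\]
Apply this to the satisfaction predicate for $\Sigma_1$ formulas, noting that $k$ fixes the natural numbers of $M$. It follows that $(V_I,\X_I)$ satisfies that $k\vert_{V_I}$ is $\Sigma_1$-elementary.

Finally, if $\crit j<\delta\in I$ and $j(\delta)=\delta$, then $\crit k=j^m(\crit j)<\delta$. So $k\vert_{V_I}$ is not the identity.
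\end{proof}

\begin{theorem}\label{main}
Every countable model of $\ZF$ has an elementary extension that can be expanded to a model of $\NBG_2$ in which the following are equivalent for every ordinal $\delta>0$:
\begin{enumerate}
\item $\delta$ is a rank-Berkeley cardinal.
\item For every $\zeta<\delta$ there is an elementary $j:V\to V$ with $\zeta<\crit j<\delta$ and $j(\delta)=\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a countable $M_0\models\ZF$, take $M$, $I$ and $\Theta$ from Theorem~\ref{cut_exists}. Then $M_0\prec V_I$, and $(V_I,\X_I)\models\NBG_2$ by Theorem~\ref{cut_model}. We check the equivalence in this model.

(ii) implies (i): This is Proposition~\ref{easy_direction}(i).

(i) implies (ii): Let $\delta$ be rank-Berkeley in $V_I$, and let $\zeta<\delta$. By elementarity, $\delta$ is rank-Berkeley in $M$. So in $M$ there is $j\in\E_\Theta$ with $\zeta<\crit j<\delta$ and $j(\delta)=\delta$. By Proposition~\ref{closing}, some $j_m\vert_{V_I}$ is a Reinhardt embedding of $(V_I,\X_I)$. It fixes $\delta$, and its critical point $j^m(\crit j)$ lies strictly between $\zeta$ and $\delta$.
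\end{proof}

\begin{corollary}\label{conservative}
The theories $\NBG_2+\RC$ and $\ZF+\rBC$ prove the same sentences of the language of set theory.
\end{corollary}

\begin{proof}
By Proposition~\ref{easy_direction}(ii), the first theory proves every axiom of the second. Conversely, suppose that $\ZF+\rBC$ does not prove $\sigma$. Take a countable model of $\ZF+\rBC+\neg\sigma$. Theorem~\ref{main} turns it into a model of $\NBG_2+\RC+\neg\sigma$.
\end{proof}

The same proof applies to a proper class of these cardinals.

\begin{corollary}\label{conservative_many}
The following theories prove the same sentences of the language of set theory:
\begin{enumerate}
\item $\NBG_2+{}$``There are unboundedly many Reinhardt cardinals''.
\item $\ZF+{}$``There are unboundedly many rank-Berkeley cardinals''.
\end{enumerate}
\end{corollary}

\begin{remark}
The elementary extension in Theorem~\ref{main} cannot be omitted, if $\ZF+\rBC$ is consistent. Paris \cite{paris} showed that every consistent extension of $\ZF$ has a model in which each ordinal is definable without parameters. An elementary embedding of such a model into itself fixes every ordinal. So no expansion of the model satisfies $\NBG_2+\RC$.
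\end{remark}

\section{VP and Reinhardt Cardinals}\label{sec_vp}

We follow the conventions of \cite{mohammd}. In particular, $\VP$ and $\VP^\omega(\OR)$ are schemas about first-order definable classes, and $\neg\VP$ is the failure of an instance of $\VP$.

\begin{corollary}\label{vp_one}
The theories $\NBG_2+\RC$ and $\ZF+\VP^\omega(\OR)+\neg\VP$ are equiconsistent.
\end{corollary}

\begin{proof}
Both are equiconsistent with $\ZF+\rBC$, by Corollary~\ref{conservative} and Theorem~\ref{mohammd_thm}.
\end{proof}

Theorem~\ref{main} gives more than equiconsistency here. Every countable model of $\ZF+\VP^\omega(\OR)+\neg\VP$ satisfies $\rBC$, so it has an elementary extension that expands to a model of $\NBG_2+\RC$.

The schema ``$\OR$ is Mahlo'' says that every club class of ordinals that is definable from parameters contains an inaccessible cardinal. Mohammd \cite[Section 6]{mohammd} proved that theories (ii), (iii) and (iv) below are equiconsistent. Corollary~\ref{conservative_many} adds (i) to the list.

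\begin{corollary}\label{vp_many}
The following theories are equiconsistent:
\begin{enumerate}
\item $\NBG_2+{}$``There are unboundedly many Reinhardt cardinals''.
\item $\ZF+{}$``There are unboundedly many rank-Berkeley cardinals''.
\item $\ZF+\VP+{}$``There is no $C^{(0)}$-extendible cardinal''.
\item $\ZF+\VP+{}$``$\OR$ is not Mahlo''.
\end{enumerate}
\end{corollary}

We end with the case that remains open. If $\OR$ is Mahlo, then full Collection is easy to obtain. For each $n$ there is an inaccessible $\Omega\in C^{(n)}$ above any given rank-Berkeley cardinal, and $(V_\Omega,V_{\Omega+1})$ is then a model of $\NBG+\RC$. Hence $\NBG+\RC+{}$``$\OR$ is Mahlo'' is conservative over $\ZF+\rBC+{}$``$\OR$ is Mahlo''. Without inaccessibles, our argument reaches $\Sigma_2^*$-Collection and no further.

\begin{question}\label{question}
Is $\NBG+\RC$ conservative over $\ZF+\rBC$, or at least equiconsistent with it? Does Corollary~\ref{conservative} remain true when $\Sigma_2^*$-Separation is added to $\NBG_2$?
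\end{question}

\end{document}
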